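# The approximation threshold for stationary equilibria of single-controller Markov games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Kontogiannis, Panageas and Pollatos proved that computing a perfect stationary $\varepsilon$-coarse correlated equilibrium (CCE) of a single-controller Markov game is PPAD-hard for discount factors $\gamma\ge1/16$ and $\varepsilon<1/65536$. We prove hardness for every discount factor and much larger $\varepsilon$, and give a polynomial-time algorithm that matches it to first order. Suppose the controller's action changes the next-state distribution by at most $\kappa\le1$ in total variation, and put $\alpha=\gamma\kappa/(1-\gamma)$. Then the problem passes from PPAD-hard to polynomial-time solvable at $\varepsilon=\alpha/9-O(\alpha^2)$, uniformly in $\gamma$. For Nash equilibria of two-player binary-action games the threshold is $(1/4-o(1))\alpha$ as $\alpha\to0$. Both results are unconditional.

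## 1. Introduction

### Model

A single-controller Markov game has a finite state set $S$, finitely many players with finite action sets, rewards $r_i(s,a)\in[0,1]$, and a discount factor $\gamma\in(0,1)$. The transition law $P(\cdot\mid s,a_C)$ depends only on the action of one player, the controller $C$. Games are given by explicit rational tables.

A stationary joint policy $\pi$ draws a fresh action profile from a distribution $\pi_s$ at each visit to $s$. Values are normalized:
$$V_i^\pi(s)=(1-\gamma)\,\mathbb E\Big[\sum_{n\ge0}\gamma^n r_i(s_n,a_n)\ \Big|\ s_0=s\Big].$$

The policy $\pi$ is a *perfect $\varepsilon$-CCE* if no player, from any initial state, gains more than $\varepsilon$ by switching to a stationary policy of their own while the others follow $\pi$. We use three variants.

- A *non-perfect $\varepsilon$-CCE* satisfies this condition only in expectation over a given initial distribution.
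- A *perfect $\varepsilon$-Nash equilibrium* is a perfect $\varepsilon$-CCE in which every $\pi_s$ is a product distribution.
- A *perfect $\varepsilon$-correlated equilibrium* (CE) also resists deviators who see their own recommended action. Every CE is a CCE.

For $\kappa\in(0,1]$, let $\mathcal G(\gamma,\kappa)$ be the class of games with discount $\gamma$ in which, at each state, any two controller actions have next-state distributions within total variation distance $\kappa$. Thus $\mathcal G(\gamma,1)$ contains all single-controller games with discount $\gamma$. Put
$$\alpha=\frac{\gamma\kappa}{1-\gamma}.$$
A *$k\times2$ game* has two players, with at most $k$ actions per state for the controller and two for the other player $R$. Unless stated otherwise, $\gamma,\kappa,\varepsilon$ are fixed positive rationals.

### Previous results

Stationary CCE are PPAD-hard in turn-based games, where several players control transitions [DGZ, JMS, HN]. For a single controller, the best previous result is that of Farina, Kontogiannis, Panageas and Pollatos [FKPP]. For $2\times2$ games with $\gamma\in[1/16,1)$, they prove PPAD-hardness of:

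- perfect $\varepsilon$-CCE for $\varepsilon<1/65536$;
- non-perfect $\varepsilon$-CCE for $\varepsilon$ of order $|S|^{-2}$;
- non-perfect $\varepsilon$-CCE for some constant $\varepsilon$, assuming the PCP-for-PPAD conjecture [BPR].

A proof of that conjecture has since been announced [O]. Membership in PPAD follows from [DLMWY].

Known efficient algorithms, such as [APFS], require further structure. The only general guarantee we know is the trivial one, with error about $\alpha$, obtained by ignoring the future. Sharp approximation thresholds are known for some other PPAD problems [DFHM24, KM], but we know of none for stationary equilibria.

### New results

Let $\bar\alpha=\min\{\alpha,2/3\}$ and define
$$\varepsilon_3=\frac{\bar\alpha}{(1+\bar\alpha)(9+21\bar\alpha)},\qquad \varepsilon_2=\frac{5\bar\alpha}{(1+\bar\alpha)(49+119\bar\alpha)}.$$

**Theorem 1 (hardness).** Let $\gamma\in(0,1)$, $\kappa\in(0,1]$, $k\in\{2,3\}$ and $\varepsilon<\varepsilon_k$. Computing a perfect $\varepsilon$-CCE of a $k\times2$ game in $\mathcal G(\gamma,\kappa)$ is PPAD-hard.

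**Theorem 2 (algorithm).** Let $\varepsilon<1/2$ satisfy $9\varepsilon>\alpha(1-2\varepsilon)^2$. A perfect $\varepsilon$-CE of any game in $\mathcal G(\gamma,\kappa)$, with any number of players and actions, can be computed in polynomial time. Consequently this is possible for every $\varepsilon\ge\alpha/9$.

Let $\varepsilon^*$ be the infimum of the accuracies at which perfect CCE in $\mathcal G(\gamma,\kappa)$ can be computed in polynomial time. Unless PPAD is solvable in polynomial time, the two theorems give
$$\boxed{\ \frac\alpha9-\frac{10\alpha^2}{27}\ \le\ \varepsilon^*\ \le\ \frac\alpha9\ }$$
The same bounds hold for CE. For unrestricted transitions ($\kappa=1$), some values are:

| $\gamma$ | hard by [FKPP] | hard, $2\times2$ | hard, $3\times2$ | polynomial time, all games |
|---|---|---|---|---|
| $1/100$ | not covered | $\varepsilon\le1/1005$ | $\varepsilon\le1/922$ | $\varepsilon\ge1/894$ |
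| $1/16$ | $\varepsilon<1/65536$ | $\varepsilon\le1/183$ | $\varepsilon\le1/167$ | $\varepsilon\ge1/138$ |
| $2/5$ | $\varepsilon<1/65536$ | $\varepsilon\le1/65$ | $\varepsilon\le1/58$ | $\varepsilon\ge1/17$ |

The hardness entries in the last row hold for all $\gamma\ge2/5$.

**Theorem 3 (Nash threshold).** Consider perfect $\varepsilon$-Nash equilibria of $2\times2$ games in $\mathcal G(\gamma,\kappa)$.

(a) They can be computed in polynomial time if $\varepsilon>\alpha/4$.

(b) For every $c<1/4$ there is $\alpha_c>0$ such that computing them is PPAD-hard whenever $\alpha\le\alpha_c$ and $\varepsilon\le c\alpha$.

Thus, for small $\alpha$ and $\varepsilon=\alpha/5$, stationary CCE are easy while stationary Nash equilibria are hard, in the same class of $2\times2$ games.

**Theorem 4 (non-perfect CCE).** For all $\gamma$ and $\kappa$, computing a non-perfect $\varepsilon$-CCE of a $2\times2$ game in $\mathcal G(\gamma,\kappa)$ is PPAD-hard for $\varepsilon<\varepsilon_2/(2|S|)$. If it is PPAD-hard to satisfy a $1-\delta$ fraction of the gates of a Pure-Circuit instance, then hardness holds for $\varepsilon\le\delta\varepsilon_2/24$.

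The existence of such a constant $\delta>0$ is equivalent to the PCP-for-PPAD conjecture [DFHM26, Theorem 2.2]. Given [O], the non-perfect threshold is therefore $\Theta(\min\{\alpha,1\})$. Nothing else in this paper uses [O].

### Why $1/9$

Take $\alpha$ small and $\varepsilon=c\alpha$. We encode a bit as the difference between the controller's values at two states. A suitably tuned pair of states turns an input of amplitude $\ell$ into an output of amplitude $1-2c/\ell$. It therefore amplifies exactly when $\ell(1-\ell)>2c$.

A logic gate halves the amplitude. Computation can be sustained if the range of amplification contains an interval $[\ell,2\ell]$. This happens exactly when $c<1/9$, and the critical interval is $[1/3,2/3]$. Conversely, we show that no game amplifies better. The algorithm doubles its scale so as to jump over that interval.

**Borrowed ideas.** The matching reward, the mismatch bonus and the use of self-loops come from [FKPP]. Chains of amplifying gates are familiar from Pure-Circuit reductions [DFHM24]. Averaging two best responses is in the spirit of [DMP], and recursive box shrinking is a known method for nonexpansive maps [SS].

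## 2. Hardness

A *Pure-Circuit* instance consists of nodes and gates, with every node the output of exactly one gate. A solution assigns $0$, $1$ or $\bot$ to each node, subject to the following rules.

- A NAND gate has two inputs and one output. The output is $0$ if both inputs are $1$, and is $1$ if some input is $0$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete [DFHM24].

### 2.1 Removing $\kappa$

Put $\beta=\bar\alpha/(1+\bar\alpha)$. It suffices to construct hard games with discount $\beta$ and unrestricted transitions $P$.

To see this, let $\tau=\kappa\bar\alpha/\alpha\le\kappa$. Modify such a game so that it follows $P$ with probability $\tau$ and otherwise stays put, and give it discount $\gamma$. The new game lies in $\mathcal G(\gamma,\kappa)$. For any stationary joint policy, its Bellman equation is
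$$V=(1-\gamma)r+\gamma(1-\tau)V+\gamma\tau PV.$$
This rearranges to $V=(1-\beta)r+\beta PV$. All stationary policies, including deviations, thus have the same values in the two games. So the games have the same approximate CCE and Nash equilibria.

For the rest of this section the discount is $\beta$.

### 2.2 Cells and wiring

Fix a rational amplitude $A\in[2/3,1)$ and put $m=(1-\beta)/(1+\beta A)$.

A *cell* $z$ consists of two states $z^+,z^-$ with identical actions and transitions. Player $R$ chooses $b\in\{0,1\}$. Each controller action $a$ has a label $\bar a\in\{0,1\}$ and a next-state distribution $P_a$. The cell also has a *bias* $\theta$. We write $\theta_1=\max\{\theta,0\}$ and $\theta_0=\max\{-\theta,0\}$.

Given a policy $\pi$, let $U(s)$ be the controller's optimal value against $R$'s marginal policy. This is the value of a Markov decision process, so it is computable in polynomial time. For a cell $z$, put
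$$W_j=\theta_j+\max_{a:\ \bar a=j}\frac{P_a\cdot U}{m}\qquad(j=0,1).$$
The *input* and *output* of the cell are
$$h(z)=W_1-W_0,\qquad d(z)=\frac{U(z^+)-U(z^-)}m.$$

Each circuit node $w$ receives a chain of $K$ cells $w_0,\dots,w_{K-1}$. We write $w^\pm$ and $d(w)$ for the states and output of the last cell. For $j\ge1$, cell $w_j$ has bias zero. Its label-0 action leads to $w_{j-1}^-$ and its label-1 action leads to $w_{j-1}^+$. Hence $h(w_j)=d(w_{j-1})$.

The first cell $w_0$ depends on the gate that outputs $w$. In the table, $u$ and $u'$ are the inputs of that gate, and $[s,s']$ is the uniform distribution on two states. The case $k=3$ uses the ternary NAND, and the case $k=2$ uses the binary NAND.

| gate | label 0 | label 1 | $\theta$ | $h(w_0)$ |
|---|---|---|---|---|
| PURIFY, first output | $u^-$ | $u^+$ | $A/2$ | $d(u)+A/2$ |
| PURIFY, second output | $u^-$ | $u^+$ | $-A/2$ | $d(u)-A/2$ |
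| ternary NAND | $[u^+,u'^+]$ | two actions: $[u^-,u'^+]$ and $[u^+,u'^-]$ | $0$ | $-\frac12\min\{d(u),d(u')\}$ |
| binary NAND | $[u^+,u'^+]$ | $[u^-,u'^-]$ | $\frac{1+A}4$ | $\frac{1+A}4-\frac{d(u)+d(u')}2$ |

Decode $w$ as $1$ if $d(w)\ge A$, as $0$ if $d(w)\le-A$, and as $\bot$ otherwise.

Put $L=A/2$ if $k=3$, and $L=(3A-1)/4$ if $k=2$. In both cases $L\le A/2$. Call a node $w$ *faithful* if
$$h(w_0)\ge L\ \Rightarrow\ d(w)\ge A,\qquad h(w_0)\le-L\ \Rightarrow\ d(w)\le-A.$$

**Lemma 5.** Suppose $|d(u)|\le1$ for all nodes $u$. Then the decoded assignment satisfies every gate whose outputs are faithful.

*Proof.* Consider PURIFY. If $d(u)\ge A$, both first cells have input at least $A/2\ge L$. If $d(u)\le-A$, both have input at most $-L$. In all cases, the first output decodes to $1$ if $d(u)\ge0$, and the second decodes to $0$ if $d(u)\le0$.

Consider NAND. If $d(u),d(u')\ge A$, the ternary cell has input at most $-A/2$, and the binary cell has input at most $(1+A)/4-A$. Each bound equals the corresponding $-L$. If one of $d(u),d(u')$ is at most $-A$, the ternary cell has input at least $A/2$, and the binary cell has input at least $(1+A)/4-(1-A)/2$. Each bound equals the corresponding $L$. ∎

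### 2.3 Rewards

Take $A=2/3$ if $k=3$ and $A=5/7$ if $k=2$. In both cases $L=1-A$, and substitution gives
$$\varepsilon_k=\frac{A(1-A)}2\cdot\frac{\beta(1-\beta)}{1+2\beta A}.\tag{1}$$

Put $\ell_j=1-A+j(2A-1)/K$, so that $\ell_0=L$ and $\ell_K=A$. Cell $w_j$ has *margin* $\ell=\ell_j$. Every cell satisfies $\ell+|\theta|\le A$. Indeed, for first cells this sum is at most $1/3+1/3$ when $k=3$ and at most $2/7+3/7$ when $k=2$. The other cells have no bias.

Let $f^+(b)=b$ and $f^-(b)=1-b$. In a cell with margin $\ell$, define the rewards by
$$(1-\beta)\,r_C(z^\pm,a,b)=m f^\pm(b)+\beta m\big(\ell\,\mathbf 1[\bar a\ne b]+\theta_{\bar a}\big),\qquad r_R(z^\pm,a,b)=\frac\ell A\,\mathbf 1[\bar a=b].\tag{2}$$
They lie in $[0,1]$ because $m+\beta mA=1-\beta$.

Fix any stationary joint policy $\pi$. At a state $s=z^\pm$, let $p=\Pr[b=1]$ and $q=\Pr[\bar a=1]$. Define
$$\Phi(x)=\max\{W_0+\ell x,\ W_1+\ell(1-x)\},\qquad \operatorname{gap}(s)=\Phi(p)-\min_{x\in[0,1]}\Phi(x)\ \ge0.$$
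The function $\Phi$ is the same at both states of a cell. The Bellman optimality equation reads
$$U(z^\pm)=m\,\mathbb E f^\pm(b)+\beta m\,\Phi(p).\tag{3}$$

Under a correlated policy, a player's best deviation can lose at some states, and these losses can hide gains elsewhere. The next lemma avoids this by adding the two players' gains with the right weights.

**Lemma 6.** If $\pi$ is a perfect $\varepsilon$-CCE, then every state satisfies
$$\operatorname{gap}(s)\le\frac{A(1-A)}2\cdot\frac{\varepsilon}{\varepsilon_k}.$$
If $\pi$ is a non-perfect $\varepsilon$-CCE for the uniform initial distribution, the same bound holds for the average of $\operatorname{gap}(s)$ over $S$.

*Proof.* Let $V=V_C^\pi$, let $P_\pi$ be the transition matrix of $\pi$, and let $G(s)$ be $R$'s best deviation gain from $s$. Since $R$ does not affect transitions,
$$G=(1-\beta)g+\beta P_\pi G,\qquad g(s)=\frac\ell A\big(\max\{q,1-q\}-\Pr[\bar a=b]\big).$$
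Put $\Lambda=\beta A/(1+\beta A)$, so that $\Lambda(1-\beta)=\beta mA$. Put $H=U-V+\Lambda G$. Then
$$H-\beta P_\pi H=U-(1-\beta)\,\mathbb E r_C-\beta P_\pi U+\beta mA\,g.$$
Substitute (2) and (3), and use $\Pr[\bar a\ne b]+\Pr[\bar a=b]=1$. This gives
$$\begin{aligned}\frac{(H-\beta P_\pi H)(s)}{\beta m}&=\Phi(p)-\mathbb E\Big[\theta_{\bar a}+\frac{P_a\cdot U}m\Big]-\ell\min\{q,1-q\}\\&\ge\Phi(p)-\big[(1-q)W_0+qW_1+\ell\min\{q,1-q\}\big].\end{aligned}$$
For every $x\in[0,1]$, the last bracket is at most
$$(1-q)(W_0+\ell x)+q\big(W_1+\ell(1-x)\big)\le\Phi(x).$$
Therefore $H\ge\beta m\operatorname{gap}+\beta P_\pi H$. At a state minimizing $H$ this yields $\min H\ge\beta\min H$, so $H\ge0$. It follows that $H\ge\beta m\operatorname{gap}$.

In a perfect $\varepsilon$-CCE we have $H\le(1+\Lambda)\varepsilon$ at every state. In the non-perfect case this holds on average, because each player has a single stationary deviation that is optimal from all states. Finally,
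$$\frac{1+\Lambda}{\beta m}=\frac{1+2\beta A}{\beta(1-\beta)},$$
and (1) completes the proof. ∎

**Lemma 7.** Every cell satisfies $|d(z)|\le1$. If both states of a cell with margin $\ell$ have gap at most $c$, then
$$h(z)\ge\ell\ \Rightarrow\ d(z)\ge1-\frac{2c}\ell,\qquad h(z)\le-\ell\ \Rightarrow\ d(z)\le-1+\frac{2c}\ell.$$

*Proof.* Let $p^\pm$ be the values of $p$ at $z^\pm$. By (3),
$$d(z)=p^++p^--1+\beta\big(\Phi(p^+)-\Phi(p^-)\big).$$
The function $\Phi$ is $\ell$-Lipschitz and $\beta\ell\le1$. Hence
$$|d(z)|\le|p^++p^--1|+|p^+-p^-|=\max\{|2p^+-1|,\,|2p^--1|\}\le1.$$

If $h(z)\ge\ell$, then $\Phi(x)=W_1+\ell(1-x)$ on $[0,1]$. So $1-p^\pm\le c/\ell$, and
$$d(z)=1-(1-\beta\ell)(1-p^+)-(1+\beta\ell)(1-p^-)\ge1-2c/\ell.$$
If $h(z)\le-\ell$, then $\Phi(x)=W_0+\ell x$ on $[0,1]$. So $p^\pm\le c/\ell$, and
$$d(z)=-1+(1+\beta\ell)p^++(1-\beta\ell)p^-\le-1+2c/\ell.\qquad∎$$

### 2.4 Proofs of Theorems 1 and 4

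For a parameter $t\in(0,1)$, take $K=\lceil 3/(2(1-t))\rceil$. Call a state *good* if its gap is at most $c=tA(1-A)/2$.

We claim that a node is faithful if all states in its chain are good. For $\ell\in[1-A,A]$ we have $A(1-A)\le\ell(1-\ell)$. Hence
$$1-\frac{2c}\ell\ \ge\ 1-t(1-\ell)\ \ge\ \ell+(1-t)(1-A)\ \ge\ \ell+\frac{2A-1}K,$$
where the last step uses $(2A-1)/(1-A)\le3/2$. By Lemma 7, $h(w_j)\ge\ell_j$ implies $d(w_j)\ge\ell_{j+1}$. By induction along the chain, $h(w_0)\ge L$ implies $d(w)\ge A$. The negative case is identical. This proves the claim.

*Proof of Theorem 1.* Take $t=\varepsilon/\varepsilon_k$. Then $K$ is a constant, and the game is constructed in polynomial time. By Lemma 6, all states are good in any perfect $\varepsilon$-CCE. So all nodes are faithful, and by Lemmas 5 and 7 the decoded assignment solves the circuit. ∎

*Proof of Theorem 4.* Take $k=2$, $t=1/2$ and the uniform initial distribution. By Lemma 6 and Markov's inequality, at most $2|S|\varepsilon/\varepsilon_2$ states are not good. Each violated gate has such a state in one of its output chains, and different gates have disjoint output chains.

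If $\varepsilon<\varepsilon_2/(2|S|)$, no gate is violated. In general, $K=3$, so the output chains of a gate contain at most $12$ states. The fraction of violated gates is therefore at most $24\varepsilon/\varepsilon_2$. ∎

## 3. The algorithm

Fix any game in $\mathcal G(\gamma,\kappa)$, now with discount $\gamma$. For $v\in[0,1]^S$, the *stage game* at $(s,v)$ gives each non-controller $i$ the payoff $r_i(s,a)$. It gives the controller
$$Q_v(a)=(1-\gamma)r_C(s,a)+\gamma\,P(\cdot\mid s,a_C)\cdot v\ \in[0,1].$$
We suppress $s$ when it is fixed. For a map $\psi$ from player $i$'s actions to themselves, let $a^\psi$ be the profile $a$ with $a_i$ replaced by $\psi(a_i)$.

**Lemma 8.** Let $\eta_1+\eta_2\le(1-\gamma)\varepsilon$. Suppose that at every state $s$, with expectations under $\pi_s$:

1. $\mathbb E[r_i(a^\psi)-r_i(a)]\le\varepsilon$ for every non-controller $i$ and every map $\psi$ of $i$;
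2. $\mathbb E\,Q_v(a^\psi)\le v_s+\eta_1$ for every map $\psi$ of the controller;
3. $\mathbb E\,Q_v(a)\ge v_s-\eta_2$.

Then $\pi$ is a perfect $\varepsilon$-CE.

*Proof.* Conditionally on the past and the current state, a deviator applies a possibly random map $\psi$ to a fresh recommendation. A non-controller does not change the law of the states, so by (1) of the lemma it gains at most $\varepsilon$.

For a controller deviation, multiply condition 2 at time $n$ by $\gamma^n$, take expectations and sum. The terms in $v$ telescope, so the deviation has value at most $v_s+\eta_1/(1-\gamma)$ from $s$. In the same way, condition 3 gives $V_C^\pi(s)\ge v_s-\eta_2/(1-\gamma)$. ∎

### 3.1 No game amplifies better than a cell

Write a product profile of a stage game as $(x,y)$, where $x$ is the controller's mixed action and $y$ lists the others. Put
$$T_v(y)=\max_{a_C}Q_v(a_C,y),\qquad \operatorname{reg}_v(x,y)=T_v(y)-Q_v(x,y).$$
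A non-controller's *regret* is likewise its gain from a best response. Write $\operatorname{sp}(v)=\max v-\min v$.

**Lemma 9.** Fix a state and $v,v'\in[0,1]^S$.

(a) There is a product profile $(x,y)$ in which all non-controllers have regret zero, and both $\operatorname{reg}_v$ and $\operatorname{reg}_{v'}$ are at most $\gamma\kappa\operatorname{sp}(v-v')/4$.

(b) There are product profiles $(x,y)$ and $(x',y)$, with the same $y$, such that $\operatorname{reg}_v(x,y)=\operatorname{reg}_{v'}(x',y)=0$ and all non-controllers have regret at most $1/2$ in both.

*Proof.* (a) First fix $y$. Let $a,a'$ be pure best responses of the controller under $v,v'$ respectively. Put $\lambda=\operatorname{reg}_v(a',y)$ and $\lambda'=\operatorname{reg}_{v'}(a,y)$. The immediate rewards cancel in the sum, so
$$\lambda+\lambda'=\gamma\big(P(\cdot\mid s,a)-P(\cdot\mid s,a')\big)\cdot(v-v')\le\gamma\kappa\operatorname{sp}(v-v').$$
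If this sum is zero, play $a$. Otherwise play $a'$ with probability $\lambda'/(\lambda+\lambda')$ and $a$ with the remaining probability. Both regrets then equal $\lambda\lambda'/(\lambda+\lambda')\le(\lambda+\lambda')/4$.

Now let the controller minimize $\max\{\operatorname{reg}_v,\operatorname{reg}_{v'}\}$, while every other player best responds. The controller's objective is continuous, and is convex in $x$. Kakutani's theorem gives a fixed point, and the previous paragraph bounds the objective there.

(b) Apply Kakutani's theorem to triples $(x,x',y)$. Require $x$ and $x'$ to be best responses to $y$ under $v$ and $v'$ respectively. For each non-controller $i$, with best-response correspondence $\mathrm{BR}_i$, require
$$y_i\in\tfrac12\mathrm{BR}_i(x,y_{-i})+\tfrac12\mathrm{BR}_i(x',y_{-i}).$$
These correspondences have closed graphs and nonempty convex values. At a fixed point, each non-controller plays a best response with probability at least $1/2$ in either profile. Since rewards lie in $[0,1]$, its regret is at most $1/2$. ∎

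These profiles appear only in the analysis. The algorithm never computes them.

Put
$$M=1-2\varepsilon,\qquad \sigma=\gamma\kappa M^2/9.$$
The hypothesis of Theorem 2 says exactly that $\sigma<(1-\gamma)\varepsilon$.

Call a real number $t$ *feasible* at $(s,v)$ if some distribution $\pi_s$ satisfies condition 1 of Lemma 8 together with
$$\max_\psi\ \mathbb E\,Q_v(a^\psi)\ \le\ t\ \le\ \mathbb E\,Q_v(a)+\sigma,\tag{4}$$
where $\psi$ ranges over the controller's maps. These are linear constraints on $(\pi_s,t)$. A maximum over $\psi$ is a sum of separate maxima, one for each recommended action. So auxiliary variables give a linear program of polynomial size.

A Nash equilibrium $(x,y)$ of the stage game shows that $T_v(y)\in[0,1]$ is feasible. The feasible numbers therefore form a nonempty interval
$$[\mathrm{lo}_s(v),\ \mathrm{hi}_s(v)],\qquad\text{with }\mathrm{lo}_s(v)\le1\text{ and }\mathrm{hi}_s(v)\ge0.$$
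Its endpoints are computable in polynomial time.

**Lemma 10.** If $v,v'\in[0,1]^S$ and $\operatorname{sp}(v-v')\le D$ with $D>0$, then
$$\mathrm{lo}_s(v)-\mathrm{hi}_s(v')\ \le\ \gamma\max(v-v')+(1-\gamma)\max\Big\{0,\ M-\frac{4M^2}{9D}\Big\}.$$

*Proof.* We use three pairs of product profiles. In each pair, the first profile is for $v$ and the second is for $v'$.

- Pair 1 consists of Nash equilibria of the two stage games.
- Pair 2 consists of the profile from Lemma 9(a), used twice.
- Pair 3 consists of the two profiles from Lemma 9(b).

Let $y_j,y_j'$ be the non-controller parts of pair $j$. Take the weights
$$\omega_3=2\varepsilon,\qquad\omega_2=\min\Big\{M,\frac{4M^2}{9D}\Big\},\qquad\omega_1=M-\omega_2,$$
which are nonnegative and sum to one.

Mix the three first profiles with these weights, and put $t=\sum_j\omega_jT_v(y_j)$. In a product profile, no map $\psi$ does better than a best response. So in the mixture, a non-controller gains at most $\omega_3/2=\varepsilon$ from any map, and the left inequality of (4) holds. The right inequality holds because
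$$t-\mathbb E\,Q_v(a)\le\omega_2\,\gamma\kappa D/4\le\sigma.$$
Thus $t$ is feasible at $(s,v)$. Likewise $t'=\sum_j\omega_jT_{v'}(y'_j)$ is feasible at $(s,v')$.

For $j=2,3$ we have $y_j=y_j'$, so $T_v(y_j)-T_{v'}(y_j')\le\gamma\max(v-v')$. For $j=1$ the same bound holds with an additional $1-\gamma$. Hence
$$\mathrm{lo}_s(v)-\mathrm{hi}_s(v')\le t-t'\le\gamma\max(v-v')+(1-\gamma)\omega_1.\qquad∎$$

Put $\rho_j=2^jM/3$ for $j\ge0$. We need two consequences of Lemma 10.

First, taking $D=\rho_0$ gives
$$0\le v'-v\le\rho_0\text{ coordinatewise}\quad\Longrightarrow\quad\mathrm{lo}_s(v)\le\mathrm{hi}_s(v').\tag{5}$$

Second, for $\rho>0$ the inequality $M-2M^2/(9\rho)\le\rho$ is equivalent to $(\rho-M/3)(\rho-2M/3)\ge0$. Every $\rho_j$ satisfies it. Taking $D=2\rho_j$ therefore gives
$$\|v-v'\|_\infty\le\rho_j\quad\Longrightarrow\quad\mathrm{lo}_s(v)-\mathrm{hi}_s(v')\le\rho_j.\tag{6}$$

### 3.2 Finding consistent values

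Choose an integer $N$ such that $\eta=1/N$ satisfies $\eta\le(1-\gamma)\varepsilon-\sigma$ and $\rho_0$ is a multiple of $\eta$.

A *box* is a set $B=\prod_s[\underline b_s,\overline b_s]\cap(\eta\mathbb Z)^S$ inside $[0,1]^S$, whose endpoints are multiples of $\eta$. Its *width* is $\max_s(\overline b_s-\underline b_s)$.

At a point $v$, a state $s$ *pushes up* if $\mathrm{lo}_s(v)\ge v_s+\eta$. It *pushes down* if $\mathrm{hi}_s(v)<v_s$. A point $v\in B$ is *stable in $B$* if every state that pushes up has $v_s=\overline b_s$, and every state that pushes down has $v_s=\underline b_s$.

One *evaluation* computes all the intervals at one point.

**Lemma 11.** A stable point of a box of width at most $\rho_0$ can be found with at most $N|S|+1$ evaluations.

*Proof.* Start at the lowest corner. While some state $s$ pushes up and has $v_s<\overline b_s$, increase $v_s$ by $\eta$. There are at most $N|S|$ increases.

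Let $v'$ be the final point. It satisfies the condition on upward pushes. Suppose $v'_s>\underline b_s$, and let $v$ be the point just before the last increase of coordinate $s$. Then $\mathrm{lo}_s(v)\ge v'_s$ and $0\le v'-v\le\rho_0$. By (5), $\mathrm{hi}_s(v')\ge v'_s$. So $s$ does not push down at $v'$. ∎

**Lemma 12.** A stable point of a box of width at most $2\rho_j$ can be found with at most $N|S|+1$ calls to a procedure that finds stable points of boxes of width at most $\rho_j$.

*Proof.* Write $\rho=\rho_j$. Given $B$, let $Z\subseteq B$ be the box with sides
$$\big[\max\{\underline b_s,\ \overline b_s-\rho\},\ \ \min\{\overline b_s,\ \underline b_s+\rho\}\big].$$
It is nonempty and has width at most $\rho$. Every point of $Z$ is within $\ell_\infty$-distance $\rho$ of every point of $B$.

Find a point $z$ that is stable in $Z$. If it is stable in $B$, return it. Otherwise one of the following cases occurs.

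*Case 1: some $s$ pushes up at $z$, and $z_s<\overline b_s$.* Stability in $Z$ forces $z_s=\underline b_s+\rho$. By (6), every $v\in B$ satisfies
$$\mathrm{hi}_s(v)\ge\mathrm{lo}_s(z)-\rho\ge\underline b_s+\eta.$$
Increase $\underline b_s$ by $\eta$. State $s$ cannot push down anywhere on the new lower face. So every stable point of the smaller box is stable in $B$.

*Case 2: some $s$ pushes down at $z$, and $z_s>\underline b_s$.* Now $z_s=\overline b_s-\rho$. By (6), every $v\in B$ satisfies
$$\mathrm{lo}_s(v)\le\mathrm{hi}_s(z)+\rho<\overline b_s.$$
Decrease $\overline b_s$ by $\eta$. State $s$ cannot push up anywhere on the new upper face. Again every stable point of the smaller box is stable in $B$.

In both cases the smaller box is nonempty, and we repeat with it. The sum of the side lengths is at most $|S|$ and drops by $\eta$ each time. ∎

*Proof of Theorem 2.* Let $J=\lceil\log_2(3/M)\rceil$, so that $\rho_J\ge1$. By Lemmas 11 and 12, a stable point $v$ of the full grid in $[0,1]^S$ can be found with $O((N|S|+1)^{J+1})$ evaluations. Both $N$ and $J$ are constants, and $J=2$ whenever $\varepsilon\le1/8$.

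Since $\mathrm{lo}_s\le1$ and $\mathrm{hi}_s\ge0$, no state pushes up when $v_s=1$, and none pushes down when $v_s=0$. Thus no state pushes at $v$. The number $t_s=\max\{v_s,\mathrm{lo}_s(v)\}$ is therefore feasible and lies in $[v_s,v_s+\eta)$.

Find a distribution $\pi_s$ witnessing this by linear programming. By (4), Lemma 8 applies with $\eta_1=\eta$ and $\eta_2=\sigma$. So $\pi$ is a perfect $\varepsilon$-CE.

For the last sentence of the theorem, note that the hypothesis holds whenever $\alpha/9\le\varepsilon<1/2$. It also holds for accuracies just below $1/2$, which covers every $\varepsilon\ge1/2$. ∎

## 4. Nash equilibria

*Proof of Theorem 3(a).* In this proof put $\sigma=\gamma\kappa/4$. Choose $\eta=1/N$ with $\sigma+3\eta\le(1-\gamma)\varepsilon$. Let $X$ be the constant-size set of product profiles whose probabilities are multiples of $\eta$. Rounding a product profile to a nearest element of $X$ changes each regret by at most $2\eta$.

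Call $(x,y)\in X$ *acceptable* at $(s,v)$ if $R$'s regret is at most $2\eta$ and
$$\operatorname{reg}_v(x,y)\le\sigma+2\eta,\qquad v_s\le T_v(y)<v_s+\eta.$$
Start from $v=0$. While some state $s$ has no acceptable profile, increase $v_s$ by $\eta$. On termination, choose an acceptable profile at each state. By Lemma 8, with $\eta_1=\eta$ and $\eta_2=\sigma+2\eta$, this product policy is a perfect $\varepsilon$-Nash equilibrium.

It remains to show that $v$ stays in $[0,1]^S$, which bounds the number of steps by $N|S|$. Suppose the iterates $v^0\le\dots\le v^n$ lie in $[0,1]^S$, and that step $n$ increases coordinate $s$.

The controller has two actions. So for a fixed profile at $s$, the regret $\operatorname{reg}_v$ is a convex function of the single number
$$\big(P(\cdot\mid s,1)-P(\cdot\mid s,0)\big)\cdot v.$$
Choose two iterates that minimize and maximize this number. They are comparable coordinatewise, so their difference has span at most $1$. Apply Lemma 9(a) to them and round. By convexity, we obtain one profile $(x,y)\in X$ that meets both regret conditions at all of $v^0,\dots,v^n$.

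The numbers $T_{v^j}(y)$ lie in $[0,1]$ and are nondecreasing in $j$. The inequality $v_s^j\le T_{v^j}(y)$ holds for $j=0$. If it holds at $j$ and step $j$ increases coordinate $s$, then $(x,y)$ is not acceptable there, which forces $v_s^j+\eta\le T_{v^j}(y)$. So the inequality persists up to $j=n$, and $v^{n+1}_s\le T_{v^n}(y)\le1$. ∎

*Proof of Theorem 3(b).* Choose a rational $A\in[2/3,1)$ with $L=(3A-1)/4>2c$. Assume $\alpha\le2/3$. By Section 2.1 we may use discount $\beta=\alpha/(1+\alpha)$.

Use the binary wiring of Section 2.2 with $K=1$, and the rewards
$$(1-\beta)\,r_C(z^\pm,a,b)=mf^\pm(b)+\beta m\,\theta_a,\qquad r_R(z^\pm,a,b)=\mathbf 1[a=b].$$
They lie in $[0,1]$ because $|\theta|\le A$. Now $U(z^\pm)=m\,\mathbb Ef^\pm(b)+\beta m\max\{W_0,W_1\}$, so
$$d(z)=p^++p^--1\in[-1,1].$$

Let $\pi$ be a perfect $\varepsilon$-Nash equilibrium and $V=V_C^\pi$. Since $\pi$ is a product policy, $U\ge V$. Also
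$$U-V=\beta m\big(\max\{W_0,W_1\}-\mathbb E\,W_a\big)+\beta P_\pi(U-V).$$
If $h(z)\ge L$, it follows that $1-q\le\xi:=c\alpha/(\beta mL)$ at both states of $z$. As $\alpha\to0$, we have $\xi\to c/L<1/2$. Take $\alpha$ small enough that $\xi<1/2$.

Under a product policy, $R$'s stage regrets are all nonnegative, so each is at most $\varepsilon/(1-\beta)$. At the two states of $z$ this regret equals $(1-p)(2q-1)$. Hence
$$1-p^\pm\le\frac{c\alpha}{(1-\beta)(1-2\xi)}.$$
The right side tends to zero with $\alpha$. So $d(z)\ge A$ once $\alpha$ is below a bound depending only on $c$. The case $h(z)\le-L$ is symmetric. All nodes are therefore faithful, and Lemma 5 finishes the reduction. ∎

## 5. What remains open

Theorems 1 and 2 match to first order in $\alpha$. They do not give the exact threshold at a fixed $\alpha$, and a constant-factor gap remains when $\alpha$ is large. For CCE with only two controller actions, we place the leading constant between $5/49$ and $1/9$. For non-perfect CCE, the constant-accuracy bound uses PCP-for-PPAD and determines the threshold only up to a constant factor.
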